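\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{The optimal rate of convergence to equilibrium in an obstacle problem for the mean curvature flow equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the level set mean curvature flow equation in $\R^d$ with Lipschitz obstacles. We prove that every solution whose initial datum is continuous and constant outside a ball converges uniformly to its equilibrium at the rate $t^{-1/(d-2)}$ if $d\ge4$, and at the rate $t^{-1}\log^2t$ if $d\le3$. The constant depends only on the dimension, the radius of the ball and the Lipschitz constant of the obstacles. Nothing is assumed about the singularities of the flow or the stability of the limit. The exponent is optimal in every dimension $d\ge3$, and almost every level set converges faster. For an arbitrary compact obstacle, we show that the evolution of any compact set containing its mean convex hull converges to this hull, whose free boundary is a minimal hypersurface with a singular set of dimension at most $d-8$. The proof compares two flows at different times, and pays for the growing delay with the volume that one of them gives up. The rates also hold for bounded flows with a driving force and Lipschitz data.
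\end{abstract}

{\small\noindent\textbf{\textit{Mathematics Subject Classification 2020---}} 35B40, 35D40, 53E10, 35R35}

\section{Introduction}

\paragraph{Obstacle problem for the mean curvature flow equation.}
We consider sets $D_t\subset\R^d$, $d\ge2$, that move according to
\begin{equation}\label{eq:surface}
V=-\kappa+\nu\quad\text{on }\partial D_t,\qquad O_-\subset D_t\subset O_+.
\end{equation}
Here $V$ is the outward normal velocity, $\kappa$ is the sum of the principal curvatures, $\nu\in\R$ is a constant driving force, and $O_\pm$ are fixed sets. Our main case is $\nu=0$. Since singularities form, we use the level set formulation \cite{CGG,ES,Mercier}:
\begin{equation}\label{eq:main}
\begin{cases}
u_t=|Du|\Div\bigl(Du/|Du|\bigr)+\nu|Du| &\text{in }\R^d\times(0,\infty),\\
\Psi_-\le u\le\Psi_+ &\text{in }\R^d\times(0,\infty),\\
u(\cdot,0)=u_0 &\text{in }\R^d.
\end{cases}
\end{equation}
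Each set $\{u(\cdot,t)>s\}$ solves \eqref{eq:surface} in a weak sense, with $O_\pm=\{\Psi_\pm>s\}$. Our standing assumption is the following, where $L,R>0$.
\begin{itemize}
\item[(A1)] $\Psi_\pm$ are bounded and $L$-Lipschitz. The function $u_0$ is continuous, is constant outside $B_R=B_R(0)$, and satisfies $\Psi_-\le u_0\le\Psi_+$.
\end{itemize}
A problem with one obstacle is obtained by taking the other obstacle function to be a suitable constant.

Misu \cite{Misu} studied the behavior of \eqref{eq:surface} as $t\to\infty$, mainly in the plane, and gave conditions under which $D_t$ tends to the convex hull of $O_-$. For $d\ge3$ the equilibria are soap films spanning the obstacles. There may be infinitely many of them, and they may be degenerate or singular. Our main goal is to determine, in every dimension and for all data, how long the flow takes to settle. For $\nu=0$ the answer (Theorem \ref{thm:main}) is
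\begin{equation}\label{eq:rate}
\|u(\cdot,t)-u_\infty\|_{\infty}\le C_d\,LR\,\omega(t/R^2),\qquad
\omega(t):=\begin{cases}t^{-1/(d-2)},&d\ge4,\\ t^{-1}\log^2t,&d=2,3,\end{cases}
\end{equation}
for $t\ge C_dR^2$. The limit $u_\infty$ depends on $u_0$, but the bound does not. By Theorem \ref{thm:sharp}, the estimate is optimal up to the constant for $d\ge4$, and up to the logarithm for $d=3$.

\paragraph{Intuitive observation.}
One should not expect a rate for every single level, because a film can slide very slowly along an obstacle on which it is almost in equilibrium. Nearby levels, however, see different obstacles. Moving an obstacle by $\e$ exerts a force on the film, and this prevents a whole interval of levels from moving too slowly.

The worst case turns out to be a chain reaction. A piece of film of size $\e$ collapses in time $\e^2$ and releases the next piece. The unit ball has room for $\e^{-d}$ pieces, so the process can last for a time $\e^{2-d}$. Estimate \eqref{eq:rate} says that, apart from the logarithm when $d=3$, nothing is slower.

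\paragraph{Game interpretation.}
In the game of Kohn and Serfaty \cite{KS}, Paul chooses $d-1$ orthonormal vectors, Carol chooses their signs, and a token moves by a small multiple of the signed sum. Misu \cite{Misu} showed that obstacles correspond to the right to stop the game. His proofs use concentric strategies, which control the distance from the token to a fixed point.

We need to control the distance between two tokens, one on a superlevel set of $u$ and one on a sublevel set. Their frames are matched as closely as possible, and the same signs are used for both. From time to time we also stop the clock of the first token while the second one keeps moving. This picture guides the argument, but we carry out all proofs directly with viscosity inequalities.

\paragraph{Asymptotic behavior.}
We outline the proof of \eqref{eq:rate} for $d\ge4$ and $L=R=1$. Let $E_t=\{u(\cdot,t)\ge s\}$ and $F_t=\{u(\cdot,t)\le s'\}$, where $s-s'$ is of order $\e$. These sets are disjoint at equal times. What we have to show is that they are eventually disjoint at \emph{different} times.

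Suppose that $F_t$ is at distance $\e$ from $\bigcup_{t-\tau\le r\le t}E_r$. Increasing the delay $\tau$ by an amount of order $\e^2$ costs some distance, but only near the places that the union is about to leave. We record this loss in a sum of $(d-1)$-dimensional Gaussians, whose mass is controlled by the volume that is left. A weighted avoidance principle shows that the loss then diffuses away. The key point is that the union can leave a given point only once in a time interval of length $\tau$, however wildly $E_t$ moves. Hence a large delay is cheap to increase, and $\tau$ becomes comparable to $t$ once $t\ge C\e^{2-d}$.

The argument has several further consequences.
\begin{itemize}
\item Almost every superlevel set converges in volume at the rate $t^{-1/(d-3)}$ if $d\ge4$, and at the rate $\exp(-ct^{1/3})$ if $d\le3$ (Theorem \ref{thm:ae}).
\item Two disjoint weak flows that keep away from each other's boundary sweep out disjoint regions after a universal waiting time (Corollary \ref{cor:avoid}).
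\item The rate holds for the Dirichlet problem (Corollary \ref{cor:dirichlet}) and with a driving force (Theorem \ref{thm:force}).
\end{itemize}
Theorem \ref{thm:hull} identifies the asymptotic shape when the initial set contains the hull of the obstacle. We do not know whether a logarithm is needed for $d=3$, and we do not claim that \eqref{eq:rate} is optimal for $d=2$.

\paragraph{Literature.}
Problem \eqref{eq:main} is well posed by Mercier \cite{Mercier}, and its generic levels are studied in \cite{LT}. Convergence of $u$ as $t\to\infty$ was proved by Ilmanen, Sternberg and Ziemer \cite{ISZ} for the Dirichlet problem, and by Giga, Tran and Zhang \cite{GTZ} for obstacles and a driving force. See also \cite{Mercier} for monotone solutions, \cite{MN} for periodic graphs and \cite{JKMT} for the Neumann problem. To our knowledge, no rate was known for general solutions of the obstacle problem or the Dirichlet problem. The \L ojasiewicz--Simon method \cite{Simon} requires a smooth limit and an analytic energy, and its exponent depends on the limit.

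Spadaro \cite{Spadaro} used a discrete obstacle flow to construct the mean convex hull of a $C^{1,1}$ obstacle for $d\le7$. He also proved $C^{1,1}$ regularity up to the obstacle, which we do not address. We use the hull of Harvey and Lawson \cite{HL} and allow any compact obstacle and any $d$. The regularity part of Theorem \ref{thm:hull} is close to results of \cite{ISZ} and of White \cite[Section 11]{White}, and rests on the same circle of ideas. For motion by the smallest principal curvature with an obstacle, see \cite{GMRR}.

The subflows used below are the weak set flows of \cite{Ilmanen,HW}. Weighted distances appear in Ilmanen's localized avoidance principle (see \cite[Appendix C]{CCMS}) and in Caffarelli's sup-convolutions with variable radius \cite{Caffarelli}; compare also \cite[Proposition 3.15]{HL}. Lemma \ref{lem:weight} is a statement of this kind. Our Gaussian is the kernel of Huisken's monotonicity formula \cite{Huisken}, run forward in time. The main new ingredient is the comparison at different times in Section \ref{sec:delay}.

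\paragraph{Organization.}
Section \ref{sec:pre} collects definitions and the basic distance estimates. The main results are proved in Section \ref{sec:asym}. Section \ref{sec:force} treats the driving force, and Section \ref{sec:ex} gives the examples that show optimality. The appendices contain a two-point maximum principle and the properties of the hull.

\section{Preliminary results}\label{sec:pre}

\subsection{Definitions and notations}

We put $n=d-1$. For a unit vector $m$ and a symmetric matrix $X$, let $\tr_mX=\tr X-\langle Xm,m\rangle$. We write $m\parallel p$ if $p\in\R m$, so every $m$ is parallel to $0$. The open $r$-neighborhood of a set $A$ is $B_r(A)$, and $|A|$ is its Lebesgue measure. The distance to the empty set is $\infty$.

\begin{dfn}[Viscosity solution]
A continuous function $u$ with $\Psi_-\le u\le\Psi_+$ and $u(\cdot,0)=u_0$ is a \emph{solution} of \eqref{eq:main} if the following holds for every smooth $\phi$. At a local maximum of $u-\phi$ where $t>0$ and $u>\Psi_-$,
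\begin{equation}\label{eq:visc}
\phi_t\le\tr_mD^2\phi+\nu|D\phi|\quad\text{for some unit vector }m\parallel D\phi.
\end{equation}
At a local minimum where $t>0$ and $u<\Psi_+$, the same holds with the inequality reversed.
\end{dfn}

Under (A1) there is a unique solution \cite[Theorem 1]{Mercier}.

\begin{dfn}[Subflow]
Let $K\subset\R^d$ be closed. A family $\{E_t\}_{t\ge t_0}$ is a \emph{$\nu$-subflow off $K$} if its track $\{(x,t)\mid x\in E_t\}$ is closed, and \eqref{eq:visc} holds whenever the restriction of $\phi$ to the track has a local minimum at a point with $x\notin K$ and $t>t_0$.
\end{dfn}

This says that the indicator function of the track is a viscosity subsolution away from $K$. We use three standard facts.
\begin{itemize}
\item[(S1)] If $u$ solves \eqref{eq:main}, then $\{u(\cdot,t)\ge s\}$ is a $\nu$-subflow off $\{\Psi_-\ge s\}$, and $\{u(\cdot,t)\le s\}$ is a $(-\nu)$-subflow off $\{\Psi_+\le s\}$. This is the invariance of subsolutions under nondecreasing upper semicontinuous changes of the unknown \cite[Theorem 4.2.1]{Giga}.
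\item[(S2)] Write $E[a,b]=\bigcup_{a\le r\le b}E_r$. If $E_t$ is a $\nu$-subflow off $K$, so is $\{E[t-\tau,t]\}_{t\ge t_0+\tau}$ for each $\tau\ge0$. Indeed, its track is a closed union of time translates of the original track.
\item[(S3)] If $u(\cdot,t)\to u_\infty$ uniformly, then $u_\infty$ is a stationary solution, by stability of viscosity solutions. If $Y$ is a stationary $0$-subflow off $K$, a function $f$ with $\tr_mD^2f>0$ for all $m$ has no local maximum relative to $Y$ outside $K$.
\end{itemize}

\begin{dfn}[$\e$-pair]
Let $0<\e\le\e_0:=1/(32\max\{1,|\nu|\})$. A $\nu$-subflow $E_t$ off $K$ and a $(-\nu)$-subflow $F_t$ off $K'$ form an \emph{$\e$-pair} if one of the sets $\bigcup_tE_t$, $\bigcup_tF_t$ lies in $\overline{B_1}$, and
\[
\dist(K,F_t)\ge32\e,\qquad \dist(K',E_t)\ge32\e\qquad\text{for all }t.
\]
\end{dfn}

By (S2), the families $E[t-\tau,t]$ and $F_t$ then form an $\e$-pair as well.

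\subsection{Basic strategies}

The first lemma corresponds to Carol's concentric strategy in \cite{Misu}.

\begin{lem}\label{lem:ball}
Let $E_t$ be a $\nu$-subflow off $K$ and let $|\nu|r\le1$. If $\overline{B_r(y)}$ does not meet $K\cup E_{t'}$, then $|x-y|^2\ge r^2-2d(t-t')$ for $t\ge t'$ and $x\in E_t$. Consequently,
\begin{equation}\label{eq:back}
x\in E_t,\quad\dist(x,K)>r,\quad0\le t-t'<\frac{r^2}{2d}\quad\Longrightarrow\quad\dist(x,E_{t'})\le r.
\end{equation}
\end{lem}

\begin{proof}
Otherwise, for large $t_1$ and small $\theta>0$, the function $\phi=|x-y|^2-r^2+2d(t-t')+\theta/(t_1-t)$ has a negative minimum on the part of the track where $t'\le t<t_1$. At the minimum, $t>t'$ and $|x-y|<r$. Then \eqref{eq:visc} gives $2d<2n+2|\nu|r\le2d$, a contradiction.
\end{proof}

When $\nu=0$ we may use arbitrarily large balls outside $\overline{B_R}$. By (S1) it follows that
\begin{equation}\label{eq:confined}
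u(x,t)=u_0(x)\qquad\text{for }|x|\ge R,\ t\ge0.
\end{equation}

The next lemma expresses the use of the same signs for two tokens. It is proved in Appendix \ref{app:two}.

\begin{lem}\label{lem:two}
Let $(E_t,F_t)$ be an $\e$-pair, and let $\Phi(x,z,t)$ be continuous on
\[
\mathcal S=\{(x,z,t)\mid t_0\le t\le t_1,\ x\in E_t,\ z\in F_t\}.
\]
Assume the following.
\begin{enumerate}
\item At points of $\mathcal S$ where $\Phi<1$, we have $|x-z|<32\e$.
\item Near each point of $\mathcal S$ where $1/2<\Phi<1$ and $t_0<t<t_1$, the function $\Phi$ is $C^2$. At such a point, for any unit vectors $m_1\parallel D_x\Phi$ and $m_2\parallel D_z\Phi$, there are orthonormal bases $\{e_i\}$ of $m_1^\perp$ and $\{f_i\}$ of $m_2^\perp$ with
\begin{equation}\label{eq:two}
\Phi_t\ge\sum_{i=1}^n\bigl\langle D^2_{(x,z)}\Phi\,(e_i,f_i),(e_i,f_i)\bigr\rangle+\nu|D_x\Phi|-\nu|D_z\Phi|.
\end{equation}
\end{enumerate}
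If $\Phi\ge1$ on $\mathcal S\cap\{t=t_0\}$, then $\Phi\ge1$ on $\mathcal S$.
\end{lem}

Let us work out \eqref{eq:two} for $\Phi=|x-z|e^{-\psi(z,t)}$. Since $(e_i,f_i)\perp D_{(x,z)}\Phi$, we may replace $\Phi$ by $\log\Phi$. Put $\rho=|z-x|$ and $\xi=(z-x)/\rho$, so that
\[
D_x\log\Phi=-\xi/\rho,\qquad D_z\log\Phi=\xi/\rho-D\psi.
\]
Write $m=m_2$, with its sign chosen so that $c:=\langle m,\xi\rangle\ge0$, and let $D^T$ denote the part of a gradient orthogonal to $m$. Because $m\parallel D_z\log\Phi$,
\begin{equation}\label{eq:angle}
\rho^2|D^T\psi|^2=1-c^2,\qquad
\Bigl||D_z\log\Phi|-\frac1\rho\Bigr|\le|\langle m,D\psi\rangle|+\frac{1-c}{\rho}.
\end{equation}
Write $m=c\xi+\sqrt{1-c^2}\,e_1$ with a unit vector $e_1\perp\xi$. Take $f_1=ce_1-\sqrt{1-c^2}\,\xi$, and take $e_i=f_i$ orthogonal to $\xi$ and $e_1$ for $i\ge2$. Only $i=1$ contributes to the second derivatives of $\log\rho$ in \eqref{eq:two}, and its contribution is
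\[
\rho^{-2}\bigl(|f_1-e_1|^2-2\langle f_1-e_1,\xi\rangle^2\bigr)=-2c(1-c)\rho^{-2}.
\]
Hence \eqref{eq:two} holds provided that
\begin{equation}\label{eq:psi}
\tr_mD^2\psi-\psi_t+\frac{2c(1-c)}{\rho^2}\ge|\nu|\Bigl(|\langle m,D\psi\rangle|+\frac{1-c}{\rho}\Bigr).
\end{equation}

\begin{lem}[Weighted avoidance]\label{lem:weight}
Let $(E_t,F_t)$ be an $\e$-pair. Let $W\ge1/\e$ be smooth on $\R^d\times[t_0,t_1]$, with
\begin{equation}\label{eq:W}
W_t\ge\tr_mD^2W+|\nu||\langle m,DW\rangle|\qquad\text{for all unit vectors }m.
\end{equation}
If $1/\dist(\cdot,E_t)\le W(\cdot,t)$ on $F_t$ for $t=t_0$, then the same holds for all $t\in[t_0,t_1]$.
\end{lem}

\begin{proof}
Take $\psi=-\log W$. Where $\Phi<1$ we have $\rho<\e$, and so $|\nu|\rho\le1$. By \eqref{eq:angle},
\[
\tr_mD^2\psi-\psi_t=\frac{W_t-\tr_mD^2W}{W}+|D^T\psi|^2\ge|\nu||\langle m,D\psi\rangle|+\frac{1-c^2}{\rho^2}.
\]
This implies \eqref{eq:psi}.
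\end{proof}

Constant weights show that $\min\{\e,\dist(E_t,F_t)\}$ is nondecreasing. For $\nu=0$, scaling then gives the usual \emph{avoidance principle}: two initially disjoint subflows remain disjoint if one of them stays in a bounded set and each keeps a fixed positive distance from the obstacle of the other.

Condition \eqref{eq:W} is preserved by translations and positive linear combinations. It holds for
\[
\Gamma(z,t)=t^{-n/2}\exp\Bigl(-\frac{|z|^2}{4t}+\frac{\nu^2t}{4}\Bigr),\qquad t>0,
\]
because
\[
\Gamma_t-\tr_mD^2\Gamma-|\nu||\langle m,D\Gamma\rangle|=\Bigl(\frac{|\langle m,z\rangle|}{2t}-\frac{|\nu|}{2}\Bigr)^2\Gamma.
\]

Finally, distance that has been lost is recovered in bounded time.

\begin{lem}[Recovery]\label{lem:recover}
Let $\nu=0$ and let $(E_t,F_t)$ be an $\e$-pair with $E_{t_0}\cap F_{t_0}=\emptyset$. Then $\dist(E_t,F_t)\ge\e$ for $t\ge t_0+1$.
\end{lem}

\begin{proof}
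We may assume $t_0=0$ and, by symmetry, $F_t\subset\overline{B_1}$. Choose $\eta\in(0,1]$ with $\e\eta\le\dist(E_0,F_0)$. For $0\le t\le1/n$ let
\[
g=|z|^2+2nt-1,\qquad h(g)=\e(g_+^3+\eta),\qquad\psi=\log h(g).
\]
On $\overline{B_1}$ we have $h(g)\le9\e$ and $|D(h(g))|\le24\e\le3/4$. Where $\Phi<1$, \eqref{eq:angle} therefore gives $\sqrt{1-c^2}\le3/4$. In particular $c\ge1/5$. Since $g_t=\tr_mD^2g$ and $hh''\ge\frac23(h')^2$,
\[
\tr_mD^2\psi-\psi_t=(\log h)''|D^Tg|^2\ge-\frac13|D^T\psi|^2=-\frac{1-c^2}{3\rho^2}\ge-\frac{2c(1-c)}{\rho^2}.
\]
Thus Lemma \ref{lem:two} applies. At $t=1/n$ we have $h(g)\ge\e$, so $\dist(E_t,F_t)\ge\e$ at that time and at all later times.
\end{proof}

\section{Asymptotic behavior of solutions}\label{sec:asym}

\subsection{Comparison at different times}\label{sec:delay}

In this subsection $\nu$ is arbitrary, and constants depend only on $d$ and $\nu$. We use the following property. It is contained in Lemma \ref{lem:recover} if $\nu=0$, and is proved in Lemma \ref{lem:force} if $\nu\ne0$.
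\begin{itemize}
\item[(R)] There is $T_1=T_1(d,\nu)$ such that, for every $\e$-pair, $\dist(E_{t_0},F_{t_0})\ge\e/2$ implies $\dist(E_t,F_t)\ge\e$ for $t\ge t_0+T_1$.
\end{itemize}
We write $N(A)=B_{\e/2}(A)$. The first lemma converts lost volume into Gaussians.

\begin{lem}\label{lem:cover}
Let $A'\subset A$ be closed, let $Y$ be compact, and let $\delta:\R^d\to[0.9\e,\e]$ be $\frac12$-Lipschitz. Assume that $q>0$ and
\[
\dist(\cdot,A')\ge\delta\ \text{ on }Y,\qquad\dist(\cdot,A)\ge0.8\e\ \text{ on }Y,\qquad|N(A)\setminus N(A')|\le\e q.
\]
Then there are finitely many $z_l\in\R^d$, $r_l\in(0,2\e]$ and $\mu_l>0$ such that $\sum_l\mu_l\le Cq/\e$ and
\begin{equation}\label{eq:cover}
\frac1{\dist(z,A)}\le\frac1{\delta(z)}+\sum_l\mu_l\Gamma(z-z_l,r_l^2)\qquad\text{for }z\in Y.
\end{equation}
\end{lem}

\begin{proof}
Let $\eta=\delta-\dist(\cdot,A)$ and $Y_+=Y\cap\{\eta>0\}$. On $Y_+$ we have $\eta\le\e/5$. For $z\in Y_+$ choose a nearest point $x(z)\in A$, and put
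\[
r(z)=\sqrt{10\e\eta(z)},\qquad\beta(z)=\delta(z)-\e/2,\qquad U(z)=B_{\e/2}(x(z))\cap B_{\beta(z)}(z).
\]
The lens $U(z)$ lies in $N(A)\setminus N(A')$. The two balls have radii in $[0.4\e,0.5\e]$, and the sum of the radii exceeds the distance between the centers by $\eta(z)$. Hence
\begin{equation}\label{eq:lens}
|U(z)|\ge C^{-1}\eta(z)r(z)^n.
\end{equation}

\textbf{Step 1.} We claim that $U(z)\cap U(z')\ne\emptyset$ implies $|z-z'|\le r(z)+r(z')$. Let $y$ belong to both lenses. Write $y-x(z')=\frac\e2e$, and $w-y=\beta(w)e_w$ for $w\in\{z,z'\}$, so that $|e|,|e_w|\le1$. Since $x(z')\in A$,
\[
(\delta(w)-\eta(w))^2\le\Bigl|\frac\e2e+\beta(w)e_w\Bigr|^2\le\delta(w)^2-\frac\e2\beta(w)|e-e_w|^2.
\]
Here we used the identity $|\alpha e+\beta f|^2=(\alpha+\beta)(\alpha|e|^2+\beta|f|^2)-\alpha\beta|e-f|^2$. It follows that $|e-e_w|\le r(w)/\e$. Therefore
\[
|z-z'|\le|\beta(z)-\beta(z')|+\frac\e2|e_z-e_{z'}|\le\frac12|z-z'|+\frac12\bigl(r(z)+r(z')\bigr),
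\]
which proves the claim.

\textbf{Step 2.} Vitali's covering lemma gives countably many $z_l\in Y_+$ with the following properties, where $r_l=r(z_l)$. The closed balls $\overline{B_{r_l}(z_l)}$ are disjoint, and every $z\in Y_+$ satisfies $|z-z_l|\le3r_l$ and $\eta(z)\le4\eta(z_l)$ for some $l$. Put $\mu_l=80\eta(z_l)r_l^n/\e^2$. By Step 1 the lenses $U(z_l)$ are disjoint, so \eqref{eq:lens} gives $\sum_l\mu_l\le Cq/\e$. For $z$ and $l$ as above,
\[
\frac1{\dist(z,A)}-\frac1{\delta(z)}\le\frac{2\eta(z)}{\e^2}\le\frac{8\eta(z_l)}{\e^2}\le\mu_lr_l^{-n}e^{-9/4}\le\mu_l\Gamma(z-z_l,r_l^2).
\]
Thus \eqref{eq:cover} holds with a countable sum. After adding the term $(q/\e)\Gamma(z,\e^2)$, it is strict at every point of $Y$. By compactness, a finite partial sum suffices.
\end{proof}

Now fix an $\e$-pair $(E_t,F_t)_{t\ge0}$ and put $\sigma=\e^2/(400d)$. A point within distance $\e$ of $E[a,b]$ is at distance at least $31\e$ from $K'$. Applying \eqref{eq:back} to $F_t$ with $r=\e/10$, we obtain
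\begin{equation}\label{eq:crude}
\dist(E[a,b],F_t)\ge\min\{\e,\dist(E[a,b],F_b)\}-\e/10\qquad\text{for }b\le t\le b+\sigma.
\end{equation}
We call an interval $[a,b]$ \emph{safe} if $\dist(E[a,b],F_b)\ge\e$. By (S2) and Lemma \ref{lem:weight}, a safe interval remains safe when it is shifted to the right. To make it longer, we hold its left endpoint still for a time $\sigma$ at suitable moments. The cost of doing so at $a$ is measured by the set
\[
\Lambda_\tau(a)=N(E[a,a+\sigma])\setminus N(E[a+\sigma,a+\sigma+\tau]).
\]

\begin{lem}[Waiting strategy]\label{lem:wait}
There is $c_0>0$ with the following property. Let $[a,b]$ be safe and $b-a\ge\tau\ge\sigma$. Let $q>0$ and $\Delta\ge\e^2$ satisfy
\begin{equation}\label{eq:small}
q\sum_{1\le i\le1/\Delta}(i\Delta)^{-n/2}\le c_0.
\end{equation}
Suppose that $a\le a_1<\dots<a_k\le a+1$, $a_{j+1}-a_j\ge\Delta$ and $|\Lambda_\tau(a_j)|\le\e q$. Then the interval $[a',a'+(b-a)+k\sigma]$ is safe for every $a'\ge a+1+T_1$.
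\end{lem}

\begin{proof}
Put $b_j=a_j+(b-a)+(j-1)\sigma$. We construct inductively weights $W_j=1/\e+\sum_{i<j}G_i$ such that
\begin{equation}\label{eq:ind}
1/\dist(\cdot,E[a_j,b_j])\le W_j(\cdot,b_j)\qquad\text{on }F_{b_j}.
\end{equation}
Each $G_i$ will be a finite sum $\sum_l\mu_l\Gamma(z-z_l,t-b_i-\sigma+r_l^2)$ with $\sum_l\mu_l\le Cq/\e$ and $r_l\le2\e$. For $j=1$, \eqref{eq:ind} holds because $[a_1,b_1]$ is safe.

Assume \eqref{eq:ind}. For $i<j$ and $t\in[b_j,b_j+\sigma]$ we have $\e^2\le(j-i)\Delta\le t-b_i-\sigma\le3$. Hence
\[
G_i+\e|DG_i|\le\frac{Cq}{\e}\bigl((j-i)\Delta\bigr)^{-n/2}.
\]
Since $(j-i)\Delta\le1$, condition \eqref{eq:small} with $c_0$ small gives $W_j\le10/(9\e)$ and $|DW_j|\le1/(2\e^2)$ on this time interval. In particular, $\delta=1/W_j(\cdot,b_j+\sigma)$ is $\frac12$-Lipschitz with values in $[0.9\e,\e]$. Let
\[
A'=E[a_j+\sigma,b_j+\sigma],\qquad A=E[a_j,b_j+\sigma]=E[a_j,b_j]\cup A'.
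\]
Lemma \ref{lem:weight} gives $\dist(\cdot,A')\ge\delta$ on $F_{b_j+\sigma}$. Together with \eqref{eq:ind} and \eqref{eq:crude}, this yields
\begin{equation}\label{eq:after}
\dist(A,F_{b_j+\sigma})\ge0.8\e.
\end{equation}
Moreover, $N(A)\setminus N(A')\subset\Lambda_\tau(a_j)$. Apply Lemma \ref{lem:cover} with $Y=F_{b_j+\sigma}\cap\overline{B_2}$. Any other point of $F_{b_j+\sigma}$ is at distance more than $\e$ from $A$. We thus obtain $G_j$ such that
\[
1/\dist(\cdot,A)\le W_{j+1}(\cdot,b_j+\sigma)\qquad\text{on }F_{b_j+\sigma}.
\]
If $j<k$, then $[a_{j+1},b_{j+1}]$ is a right shift of $[a_j,b_j+\sigma]$, so Lemma \ref{lem:weight} gives \eqref{eq:ind} for $j+1$. For $j=k$, the conclusion follows from \eqref{eq:after} and (R).
\end{proof}

For $\e\le\mathcal V\le|B_2|$ we define
\[
\Theta(\e,\mathcal V)=\begin{cases}\mathcal V\e^{2-d},&d\ge4,\\ \mathcal V\e^{-1}\log^2(1/\e),&d=2,3.\end{cases}
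\]

\begin{prop}\label{prop:key}
Let $(E_t,F_t)_{t\ge0}$ be an $\e$-pair with $\dist(E_0,F_0)\ge\e$. Suppose that $E_t\setminus Z$ is independent of $t$ for a set $Z$, and that $\max\{\e,|B_\e(Z)|\}\le\mathcal V\le|B_2|$. Then, for a constant $C_1>1$,
\[
\dist(E_r,F_t)\ge\e\qquad\text{whenever}\quad t\ge C_1\Theta(\e,\mathcal V)\quad\text{and}\quad(1-C_1^{-1})t\le r\le t.
\]
\end{prop}

\begin{proof}
Write $\Theta=\Theta(\e,\mathcal V)$. Applying \eqref{eq:crude} to the intervals $[r,r]$ gives $\dist(E[0,\sigma],F_\sigma)\ge0.9\e$. By (R), the interval $[T_1,T_1+\sigma]$ is safe. Now suppose that $[a_0,a_0+\tau]$ is safe, where $\tau=2^j\sigma$ with $j\ge0$. We estimate the time needed to double its length.

\textbf{Step 1. Volume.} Consider the grid $a_0+\sigma\{0,1,2,\dots\}$. If two grid points satisfy $a<a'\le a+\tau$, then $[a',a'+\sigma]\subset[a+\sigma,a+\sigma+\tau]$. Thus $\Lambda_\tau(a)$ and $\Lambda_\tau(a')$ are disjoint. All these sets lie in $B_\e(Z)$. Therefore the sum of $|\Lambda_\tau(a)|$ over any $\tau/\sigma$ consecutive grid points is at most $\mathcal V$.

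Fix a multiple $P$ of $\sigma$ in $[T_1+1,T_1+2]$ and put
\[
q=\frac{2P\mathcal V\sigma}{\e\tau}.
\]
Let $J$ be a multiple of $\tau/\sigma$. Among the first $J$ grid points, at most $J/(2P)$ satisfy $|\Lambda_\tau(a)|>\e q$. At least $J/P$ of them lie in the intervals $[a_0+iP,a_0+iP+1]$, $i\ge0$. Hence at least $J/(2P)$ lie in these intervals and satisfy $|\Lambda_\tau(a)|\le\e q$. We call such points good.

\textbf{Step 2. Doubling.} Condition \eqref{eq:small} holds with
\[
\Delta=\max\{\e^2,Cq^{2/n}\}\quad(d\ge4),\qquad\Delta=\max\{\e^2,Cq\log(1/\e)\}\quad(d\le3).
\]
In the second case we used $(i\Delta)^{-n/2}\le(i\Delta)^{-1}$ for $i\Delta\le1$. Select good points from left to right, keeping gaps of at least $\Delta$. Each selection uses up at most $2\Delta/\sigma$ grid points. So, with $J=(\tau/\sigma)\lceil4P\Delta/\sigma\rceil$, we can select exactly $\tau/\sigma$ good points.

Apply Lemma \ref{lem:wait} successively with $a=a_0,a_0+P,a_0+2P,\dots$, using the selected points in $[a,a+1]$. If there are none, we just shift the interval. We obtain a safe interval of length $2\tau$ whose left endpoint exceeds $a_0$ by at most
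\begin{equation}\label{eq:double}
J\sigma+P\le C\frac{\tau\Delta}{\sigma}+P\le C\Bigl(\tau+\Theta^{2/n}\tau^{1-2/n}+\frac{\Theta}{\log(1/\e)}\Bigr).
\end{equation}
The middle term on the right is omitted if $d\le3$. Here we used $q\le C\mathcal V\e/\tau$ and $\log(1/\e)\le\Theta$.

\textbf{Step 3. Summation.} Let $\tau_*=2^k\sigma\ge\Theta$. Then $k\le\log_2(\tau_*/\Theta)+C\log(1/\e)$. Since $1-2/n>0$ for $d\ge4$, the sum of \eqref{eq:double} over $\tau=2^j\sigma<\tau_*$ is at most $C\tau_*$. Hence, for a constant $C'$, the interval $[t-\tau_*,t]$ is safe whenever $t\ge C'\tau_*$. Put $C_1=2C'$. Given $t\ge C_1\Theta$, choose $\tau_*\in[t/C_1,2t/C_1)$ to conclude.
\end{proof}

\subsection{Rate of convergence}

In the rest of this section $\nu=0$. Let $u$ solve \eqref{eq:main} under (A1), and suppose first that $R=1$. For $\e\le\e_0$ and $s-s'=32L\e$, the sets
\begin{equation}\label{eq:levels}
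E_t=\{u(\cdot,t)\ge s\},\qquad F_t=\{u(\cdot,t)\le s'\}
\end{equation}
form an $\e$-pair. This follows from (S1) and \eqref{eq:confined}, because $\Psi_-\le s'$ on $F_t$ and $\Psi_+\ge s$ on $E_t$. By Lemma \ref{lem:recover},
\begin{equation}\label{eq:sep}
\dist(E_t,F_t)\ge\e\qquad\text{for }t\ge1.
\end{equation}
In particular, $u(\cdot,t)$ is $32L$-Lipschitz for $t\ge1$.

\begin{lem}\label{lem:osc}
Let $R=1$, $t_0\ge1$ and $v=\min\{\max\{u,s_1\},s_2\}$, where $-\infty\le s_1<s_2\le\infty$. Suppose that $v(x,\cdot)$ is constant on $[t_0,\infty)$ for each $x\notin Z$. If $\e\le\e_0$ and $\max\{\e,|B_\e(Z)|\}\le\mathcal V\le|B_2|$, then
\[
\|v(\cdot,t)-v(\cdot,t')\|_\infty\le C_2L\e\qquad\text{for all }t,t'\ge t_0+C_2\Theta(\e,\mathcal V),
\]
where $C_2\ge1$ depends only on $d$.
\end{lem}

\begin{proof}
Measure time from $t_0$, and let $r,t$ be as in Proposition \ref{prop:key}. Suppose that $v(x,r)>v(x,t)+32L\e$. Choose $v(x,t)<s'<s<v(x,r)$ with $s-s'=32L\e$. Since $s,s'\in(s_1,s_2)$, the sets \eqref{eq:levels} change only in $Z$, and $x\in E_r\cap F_t$. This contradicts Proposition \ref{prop:key}. Exchanging the two subflows gives the opposite bound, so
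\[
\|v(\cdot,r)-v(\cdot,t)\|_\infty\le32L\e.
\]

The same holds with $2^{-j}\e$ in place of $\e$ and the same $\mathcal V$. Put $T_j'=C_1\Theta(2^{-j}\e,\mathcal V)$. These times increase to infinity, and $T'_{j+1}/T'_j$ is bounded. A bounded number of applications therefore shows that $v(x,\cdot)$ oscillates by at most $CL2^{-j}\e$ on $[T'_j,T'_{j+1}]$. Now sum over $j\ge0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\nu=0$ and assume $\mathrm{(A1)}$. There are a stationary solution $u_\infty$ and a constant $C$, depending only on $d$, such that
\[
\|u(\cdot,t)-u_\infty\|_\infty\le CLR\,\omega(t/R^2)\qquad\text{for }t\ge CR^2.
\]
\end{thm}

\begin{proof}
Replacing $u$ by $u(Rx,R^2t)$, we may assume $R=1$. Apply Lemma \ref{lem:osc} with $v=u$, $t_0=1$, $Z=\overline{B_1}$ and $\mathcal V=|B_2|$. If $\e=C'\omega(t)$ with $C'$ large and $t\ge C$, then $\e\le\e_0$ and $1+C_2\Theta(\e,\mathcal V)\le t$. This gives both the convergence and the rate. The limit is stationary by (S3).
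\end{proof}

Near a typical level, the volume available to the flow shrinks as the flow converges. This improves the rate.

\begin{thm}\label{thm:ae}
Under the assumptions of Theorem \ref{thm:main}, for almost every $s\in\R$ there are $C_s,c_s>0$, depending also on $u$, such that for $t\ge1$
\[
\bigl|\{u(\cdot,t)>s\}\,\triangle\,\{u_\infty>s\}\bigr|\le
\begin{cases}C_s\,t^{-1/(d-3)},&d\ge4,\\ C_s\exp(-c_st^{1/3}),&d=2,3.\end{cases}
\]
The same bound holds with $\{u(\cdot,t)\ge s\}$ in place of $\{u(\cdot,t)>s\}$.
\end{thm}

\begin{proof}
Let $R=1$. The monotone function $s\mapsto|B_2\cap\{u_\infty>s\}|$ is differentiable almost everywhere. Fix a point $s$ of differentiability, different from the value of $u_0$ outside $B_1$. Then
\begin{equation}\label{eq:good}
|B_2\cap\{|u_\infty-s|\le\eta\}|\le C_s\eta\qquad\text{for all }\eta>0.
\end{equation}
Let $\eta_k=2^{-k}$, and let $v_k$ be the truncation of $u$ to $[s-\eta_k,s+\eta_k]$. For large $k$ we construct times $t_k\ge1$ with
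\begin{equation}\label{eq:vk}
\|v_k(\cdot,t)-v_k(\cdot,\infty)\|_\infty\le\eta_k/4\qquad\text{for }t\ge t_k.
\end{equation}
The first of them exists by Theorem \ref{thm:main}.

Assume \eqref{eq:vk}. Then $v_{k+1}(x,\cdot)$ is constant on $[t_k,\infty)$ for $x$ outside $Z=\overline{B_1}\cap\{|u_\infty-s|<\eta_k\}$. Put $\e=\eta_k/(8C_2L)$. Since $u_\infty$ is $32L$-Lipschitz,
\[
B_\e(Z)\subset B_2\cap\{|u_\infty-s|\le5\eta_k\}.
\]
By \eqref{eq:good} we may take $\mathcal V=C_s'\e$ in Lemma \ref{lem:osc}. This gives \eqref{eq:vk} for $k+1$, with $t_{k+1}=t_k+C_2\Theta(\e,C_s'\e)$.

Summing, we find $t_k\le C_s2^{(d-3)k}$ if $d\ge4$, and $t_k\le C_sk^3$ if $d\le3$. For $t\ge t_k$, both symmetric differences lie in $B_2\cap\{|u_\infty-s|\le\eta_k\}$. The result follows from \eqref{eq:good}.
\end{proof}

The next statement concerns sets only. It applies, for instance, to hypersurfaces moving by mean curvature with fixed boundaries $K$ and $K'$.

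\begin{cor}\label{cor:avoid}
Let $E_t,F_t\subset B_1$, $t\ge0$, be $0$-subflows off compact sets $K\subset E_0$ and $K'\subset F_0$. Assume that $E_0\cap F_0=\emptyset$, and that $\dist(K,F_t)\ge\e$ and $\dist(K',E_t)\ge\e$ for all $t$, where $0<\e\le1/2$. Then
\[
E_t\cap F_{t'}=\emptyset\qquad\text{for all }t,t'\ge C_d\,\Theta(\e,1).
\]
\end{cor}

\begin{proof}
Let $\Psi_-=(1-2\dist(\cdot,K)/\e)_+$ and $\Psi_+=\min\{1,2\dist(\cdot,K')/\e\}$. Choose a continuous $u_0$ between them, supported in $B_2$, equal to $1$ on $E_0$ and to $0$ on $F_0$. For $0<s<1$, the avoidance principle shows that $E_t$ misses $\{u(\cdot,t)\le s\}$ and $F_t$ misses $\{u(\cdot,t)\ge s\}$. Thus $u(\cdot,t)=1$ on $E_t$ and $u(\cdot,t')=0$ on $F_{t'}$. By Theorem \ref{thm:main} with $L=2/\e$, we have $\|u(\cdot,t)-u_\infty\|_\infty<1/2$ for $t\ge C_d\Theta(\e,1)$. The claim follows.
\end{proof}

\begin{cor}[Dirichlet problem]\label{cor:dirichlet}
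Let $\Omega$ be a bounded open set. Let $u\in C(\overline\Omega\times[0,\infty))$ be a viscosity solution of $u_t=|Du|\Div(Du/|Du|)$ in $\Omega\times(0,\infty)$. Suppose that, for a function $g$ on $\partial\Omega$,
\[
|u(x,t)-g(y)|\le L|x-y|\qquad\text{for }x\in\overline\Omega,\ y\in\partial\Omega,\ t\ge0.
\]
Then $u(\cdot,t)$ converges uniformly to a limit $u_\infty$, and $\|u(\cdot,t)-u_\infty\|_\infty\le C_\Omega L\,\omega(t)$ for $t\ge C_\Omega$.
\end{cor}

\begin{proof}
Extend $g$ to an $L$-Lipschitz function that is constant outside a ball depending only on $\Omega$, and set $u=g$ outside $\Omega$. Then $u$ solves \eqref{eq:main} with $\Psi_\pm=g\pm2L\dist(\cdot,\R^d\setminus\Omega)$.
\end{proof}

For smooth data in a smooth strictly mean convex domain, the hypothesis follows from the usual boundary barriers.

\subsection{Asymptotic shape}

Let $\mathcal P$ be the class of $f\in C^\infty(\R^d)$ with $\tr_mD^2f\ge0$ everywhere, for all unit vectors $m$. For a nonempty compact set $K$, its mean convex hull, called the $(d-1)$-convex hull in \cite{HL}, is
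\[
\widehat K=\{x\in\R^d\mid f(x)\le\max\nolimits_Kf\ \text{ for all }f\in\mathcal P\}.
\]
It is a compact subset of the convex hull, and equals the convex hull if $d=2$. Put $K_r=\overline{B_r(K)}$. For a compact set $E_0$ with $K\subset E_0\subset B_R$, the \emph{closed evolution} with obstacle $K$ is $E_t=\{u(\cdot,t)\ge0\}$, where we take
\[
\Psi_-=-\min\{\dist(\cdot,K),R\},\qquad u_0=-\min\{\dist(\cdot,E_0),R\},\qquad\Psi_+=R.
\]

\begin{thm}\label{thm:hull}
Assume that $\widehat K\subset E_0\subset B_R$. Then, for $t\ge C_d'R^2$,
\[
\widehat K\subset E_t\subset\widehat{K_{r(t)}},\qquad r(t)=C_dR\,\omega(t/R^2),
\]
and $E_t\to\widehat K$ in the Hausdorff distance. The set $\partial\widehat K\setminus K$ is a smooth, locally stable minimal hypersurface outside a relatively closed set of Hausdorff dimension at most $d-8$, which is empty if $d\le7$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:rossi}, $\widehat K$ is a stationary subflow off $K$. It therefore avoids $\{u(\cdot,t)\le-s\}$ for every $s>0$, and so $\widehat K\subset E_t$.

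Let $r=r(t)$, which is less than $R$ if $C_d'$ is large. Theorem \ref{thm:main} gives $E_t\subset Y:=\{u_\infty\ge-r\}$, and $Y$ is a compact stationary subflow off $K_r$. For $f\in\mathcal P$ and $\theta>0$, (S3) shows that the maximum of $f+\theta|x|^2$ over $Y$ is attained in $K_r$. Letting $\theta\to0$ gives $Y\subset\widehat{K_r}$.

Since $\max_{K_r}f\to\max_Kf$, the compact sets $\widehat{K_r}$ decrease to $\widehat K$ as $r\to0$. This proves the Hausdorff convergence. The last assertion is Proposition \ref{prop:reg}.
\end{proof}

\section{With driving force}\label{sec:force}

For $\nu\ne0$ the level sets may expand forever, so we add an assumption.
\begin{itemize}
\item[(A2)] $u_0$ is $L$-Lipschitz, and \eqref{eq:confined} holds.
\end{itemize}
Condition \eqref{eq:confined} is automatic if $\Psi_-=\Psi_+$ outside $B_R$. It also holds if $|\nu|R<d-1$, by comparison with $u_*\pm L(R-|x|)_+$, where $u_*$ is the value of $u_0$ outside $B_R$.

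It remains to prove the recovery property. We use a small dilation, which changes the driving force.

\begin{lem}\label{lem:force}
Property $\mathrm{(R)}$ holds for $\nu\ne0$.
\end{lem}

\begin{proof}
Exchanging the subflows if necessary, assume $\nu>0$. Let $t_0=0$ and put
\[
M=\max\Bigl\{6,\frac{4n}{\nu}\Bigr\},\qquad\gamma=\frac{\nu}{2(M+2)},\qquad T_1=\frac{\log6}{\gamma},\qquad\alpha(t)=\frac{\e}{3M}e^{\gamma t}.
\]
We apply Lemma \ref{lem:two} on $[0,T_1]$ to
\[
\Phi=\frac{|w|}{M\alpha},\qquad w=z-(1-\alpha)x.
\]
Note that $M\alpha\le2\e$. Suppose that $\Phi<1$ at a point of $\mathcal S$. One of $x,z$ lies in $\overline{B_1}$, so $|x|\le2$ and $|x-z|<(M+2)\alpha$. The last quantity is at most $3\e$, and at most $\e/2$ when $t=0$. This verifies the first condition and the initial inequality.

Where $1/2<\Phi<1$, both gradients are nonzero and parallel to $w$. Take $e_i=f_i\perp w$. After multiplication by $M\alpha$, the left side of \eqref{eq:two} is
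\[
\alpha'\Bigl(\frac{\langle w,x\rangle}{|w|}-\frac{|w|}{\alpha}\Bigr)\ge-(M+2)\gamma\alpha=-\frac{\nu\alpha}{2},
\]
and the right side is
\[
\frac{n\alpha^2}{|w|}-\nu\alpha\le\frac{2n\alpha}{M}-\nu\alpha\le-\frac{\nu\alpha}{2}.
\]
Hence $\Phi\ge1$ on $\mathcal S$. At $t=T_1$ we have $M\alpha=2\e$. If $|x-z|<\e$ at that time, then $|w|<\e+2\alpha<2\e$, a contradiction. So $\dist(E_t,F_t)\ge\e$ for $t=T_1$, and hence for all later times.
\end{proof}

\begin{thm}\label{thm:force}
Let $\nu\ne0$ and assume $\mathrm{(A1)}$ and $\mathrm{(A2)}$. There are a stationary solution $u_\infty$ and a constant $C=C(d,\nu,R)$ such that
\[
\|u(\cdot,t)-u_\infty\|_\infty\le CL\,\omega(t)\qquad\text{for }t\ge C.
\]
The conclusion of Theorem \ref{thm:ae} also holds.
\end{thm}

\begin{proof}
Rescale to $R=1$, which replaces $\nu$ by $\nu R$. By (A2), the sets \eqref{eq:levels} form an $\e$-pair with $\dist(E_0,F_0)\ge\e$. Thus \eqref{eq:sep} follows from Lemma \ref{lem:weight}. The proofs of Lemma \ref{lem:osc} and Theorems \ref{thm:main} and \ref{thm:ae} used $\nu=0$ only through \eqref{eq:confined}, \eqref{eq:sep} and (R). They therefore apply without change.
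\end{proof}

\section{Examples}\label{sec:ex}

We now construct the chain reaction described in the introduction. A thin film spans a long coiled ribbon. It is held along its sides and at one end, and retracts from the other end.

\begin{thm}\label{thm:sharp}
Let $d\ge3$ and $\nu=0$. There is $c_d>0$ such that, for every sufficiently large $T$, some solution satisfies
\[
\|u(\cdot,T)-u_\infty\|_\infty\ge c_d\,T^{-1/(d-2)}.
\]
Its data satisfy $\mathrm{(A1)}$ with $L=R=1$, the function $u_0$ is $1$-Lipschitz, and only the lower obstacle is active. In the same class there is a single solution with
\[
\limsup_{t\to\infty}t^\alpha\|u(\cdot,t)-u_\infty\|_\infty=\infty\qquad\text{for every }\alpha>\frac1{d-2}.
\]
\end{thm}

\begin{proof}
\textbf{Step 1. Barriers in a straight tube.} Use coordinates $(s,y,z)\in\R\times\R^{d-2}\times\R$, and write $w=(y,z)$. Let $\ell$ be large. Put $M=d(d+1)8^{d+2}$, $h=M^{-1/2}$ and $b=h/4$. Define
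\[
f_1=\frac{|y|^2}4+\frac{z^2}{h^2},\qquad f_2=|w|^2+s-\ell,\qquad f_3=|w|^2-s,\qquad f_4=|\xi|^{-d}+Mz^2,
\]
where $\xi=(s-s_0,y)$ for a parameter $s_0$. We consider $f_4$ only for $1/8\le|\xi|\le1/2$. There is $\theta>0$ such that
\begin{equation}\label{eq:f}
\tr_mD^2f_i\ge\theta\qquad\text{for all unit vectors }m\text{ and }i=1,\dots,4.
\end{equation}
For $i\le3$, this holds because the Hessian is nonnegative with a one-dimensional kernel and $d\ge3$. For $i=4$, the sum of its $d-1$ smallest eigenvalues is $3d|\xi|^{-d-2}$.

Next let
\[
v=b^2\bigl((1+|y|^2)^2-4e^{\lambda}\bigr)-z^2,\qquad\lambda=s+c_*t-\ell.
\]
On $\{v=0,\ |y|\le1\}$ we have $\lambda\le0$, the derivatives $Dv$ and $D^2v$ are bounded, and $|Dv|$ is bounded away from zero. We claim that, for large $c_*$ and a possibly smaller $\theta$,
\begin{equation}\label{eq:v}
v_t\le\tr_mD^2v-\theta\qquad\text{on }\{v=0,\ |y|\le1\},\quad m=Dv/|Dv|.
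\end{equation}
As $\lambda\to-\infty$, the zero set tends to the graphs $z=\pm b(1+|y|^2)$. Along them, $\tr_mD^2v$ tends uniformly to $2b|z|\tr_mD^2(|y|^2)$, which is positive because $m$ has a nonzero $z$-component. Since $v_t=-4b^2c_*e^\lambda\le0$, the claim holds for $\lambda\le-\lambda_0$, with $\lambda_0$ independent of $c_*$. For $-\lambda_0\le\lambda\le0$ it holds once $c_*$ is large.

\textbf{Step 2. Coiling the tube.} Let $\gamma:[-10,\ell+10]\to\R^d$ be a smooth unit speed curve with $|\gamma''|,|\gamma'''|\le\kappa_0$. Let $N_1,\dots,N_{d-1}$ be an orthonormal normal frame with each $N_i'$ tangent to $\gamma$. In the coordinates $(s,w)\mapsto\gamma(s)+\sum_iw_iN_i(s)$, $|w|\le3$, the Euclidean metric is
\[
\Bigl(1-\sum_iw_i\langle\gamma'',N_i\rangle\Bigr)^2ds^2+|dw|^2.
\]
It is $O(\kappa_0)$-close in $C^1$ to the metric of the straight tube. We fix $\kappa_0$, independently of $\ell$, so small that \eqref{eq:f} and \eqref{eq:v} hold for this metric with $\theta/2$ in place of $\theta$.

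The curve can be chosen so that the tube is embedded and lies in $B_R$ with $R=C\ell^{1/d}$. To see this, take a simple lattice path through all lattice points of a cube, round its corners in a fixed way, and dilate by a large fixed factor. We identify the tube with its coordinates.

\textbf{Step 3. The data.} Let
\begin{gather*}
\Pi=\{0\le s\le\ell,\ |y|\le1,\ |z|\le h/2\},\qquad K=\Pi\cap\bigl(\{|y|=1\}\cup\{s=0\}\bigr),\\
Q=\{f_1<1,\ f_2<6,\ f_3<6\}.
\end{gather*}
The closure of $Q$ lies in the interior of the tube. With $\beta=h/10$ and $\kappa_0$ small, $B_\beta(\Pi)\subset Q$. Take
\[
\Psi_-=(\beta-\dist(\cdot,K))_+,\qquad u_0=(\beta-\dist(\cdot,\Pi))_+,\qquad\Psi_+=1.
\]
Let $p$ be the point with coordinates $(1,0,0)$.

By \eqref{eq:v}, the sets $S_t=\{s\ge0,\ |y|\le1,\ v(\cdot,t)\ge0\}\subset\Pi$ form a subflow off $K$. They avoid $\{u(\cdot,t)\le\beta'\}$ for every $\beta'<\beta$. Hence
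\begin{equation}\label{eq:slow}
u(p,t)\ge\beta\qquad\text{for }t\le(\ell-3)/c_*.
\end{equation}

\textbf{Step 4. The limit.} By \eqref{eq:f}, the set $\R^d\setminus Q$ is a stationary subflow without obstacle. The avoidance principle gives $u=0$ outside $Q$. Thus, for $\eta>0$, the set $Y=\{u_\infty\ge\eta\}$ is a compact subset of $Q$ and a stationary subflow off $\overline{B_\beta(K)}$.

Let $1\le s_0\le\ell+7$, and suppose that $Y$ misses $\{|\xi|\le1/8\}$. We claim that it misses $\{|\xi|\le1/4\}$. Otherwise the maximum of $f_4$ over $Y\cap\{|\xi|\le1/2\}$ is at least $4^d$. On $Y\cap\{|\xi|=1/2\}$ we have $f_4\le2^d+Mh^2<4^d$. So the maximum is attained where $1/8<|\xi|<1/2$, which is outside $\overline{B_\beta(K)}$. This contradicts \eqref{eq:f} and (S3).

The supposition holds for $s_0=\ell+7$. Decreasing $s_0$ to $1$ in steps of at most $1/8$, we find $p\notin Y$. Hence $u_\infty(p)=0$.

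\textbf{Step 5. Scaling.} By \eqref{eq:slow}, the solution $u(Rx,R^2t)/R$ differs from its limit by at least $\beta/R$ at the time $T=(\ell-3)/(c_*R^2)$. This time is comparable to $R^{d-2}$ and takes every large value as $\ell$ varies. The first assertion follows.

For $k\ge2$, take the example with $T=T_k=e^{k^2}$, and rescale it into the ball $B_{4^{-k}}(2^{-k}e_1)$ without changing its Lipschitz constants. These balls have disjoint closures. Summing over all large $k$, we obtain by stability the solution for the sum of the data. At the time $16^{-k}T_k$ it differs from its limit by at least $c_d4^{-k}T_k^{-1/(d-2)}$. This proves the second assertion.
\end{proof}

\appendix

\section{Two-point maximum principle}\label{app:two}

\begin{proof}[Proof of Lemma \ref{lem:two}]
Let $H(t)$ be the smaller of $1$ and the infimum of $\Phi(\cdot,\cdot,t)$ over $E_t\times F_t$. By the first condition, the set $\mathcal S\cap\{\Phi<1\}$ is bounded, and its points satisfy $x\notin K$ and $z\notin K'$. Since $\mathcal S$ is closed, $H$ is lower semicontinuous. Applying \eqref{eq:back} to both points of a minimizing pair shows that $\limsup_{t'\uparrow t}H(t')\le H(t)$.

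Let $t_*>t_0$ be the supremum of the times $t\le t_1$ such that $H>1/2$ on $[t_0,t]$. It suffices to prove $H=1$ on $[t_0,t_*)$. The two continuity properties then give $H(t_*)=1$ and $t_*=t_1$.

If this fails, then for small $\theta>0$ the function $\tilde\Phi=\Phi+\theta/(t_*-t)$ attains a minimum less than $1$ on $\mathcal S\cap\{t<t_*\}$. At the minimum, $t_0<t<t_*$ and $1/2<\Phi<1$. The function
\[
\mathbf 1_{E_t}(x)+\mathbf 1_{F_t}(z)-\tilde\Phi(x,z,t)
\]
has a local maximum there, and both indicator functions are subsolutions nearby.

We apply the parabolic theorem on sums \cite[Theorem 8.3]{CIL}. For each $\gamma>0$ it gives elements $(a_1,D_x\Phi,X_1)$ and $(a_2,D_z\Phi,X_2)$ of the closed parabolic superjets of the two indicator functions such that
\[
a_1+a_2=\Phi_t+\frac{\theta}{(t_*-t)^2},\qquad
\begin{pmatrix}X_1&0\\0&X_2\end{pmatrix}\le D^2\Phi+\gamma(D^2\Phi)^2.
\]
The subsolution inequalities provide unit vectors $m_1\parallel D_x\Phi$ and $m_2\parallel D_z\Phi$ with
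\[
a_1\le\tr_{m_1}X_1+\nu|D_x\Phi|,\qquad a_2\le\tr_{m_2}X_2-\nu|D_z\Phi|.
\]
Evaluate the matrix inequality on the vectors $(e_i,f_i)$, sum over $i$, and use \eqref{eq:two}. We obtain $\theta/(t_*-t)^2\le2n\gamma\|D^2\Phi\|^2$, which is false for small $\gamma$.
\end{proof}

\section{The mean convex hull}\label{app:hull}

Call a function $f$ \emph{strict} at a point if $\tr_mD^2f>0$ there for all unit vectors $m$. Fix a smooth convex function $h$ with $h=0$ on $(-\infty,0]$ and $h'>0$ on $(0,\infty)$.

For $x\notin\widehat K$ there is $f\in\mathcal P$ with $\max_Kf<0<f(x)$. Adding a small multiple of $|\cdot|^2$, we may take $f$ strict everywhere. Countably many of the sets $\{f>0\}$ cover $\R^d\setminus\widehat K$. Include $f=|\cdot|^2-R^2$ with $K\subset B_R$, and sum the functions $h(f)$ with sufficiently small positive coefficients. We obtain a proper function $g\in\mathcal P$ such that
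\[
g\ge0,\qquad\{g=0\}=\widehat K,\qquad g\text{ is strict outside }\widehat K.
\]

The next lemma is the analogue of Rossi's local maximum principle for polynomial hulls, and is proved by the usual gluing argument.

\begin{lem}\label{lem:rossi}
$\widehat K$ is a stationary $0$-subflow off $K$.
\end{lem}

\begin{proof}
Otherwise some smooth $\phi$ has a local maximum relative to $\widehat K$ at a point $x\notin K$, with $\tr_mD^2\phi(x)>0$ for all $m\parallel D\phi(x)$. For large $\lambda$, the function $e^{\lambda\phi}$ is strict at $x$. Subtract from it $|\cdot-x|^4$ and a suitable constant. This gives a function $f$, a closed ball $B$ centered at $x$ and disjoint from $K$, and a smaller concentric open ball $B'$ such that
\[
f\text{ is strict on }B,\qquad f(x)>0,\qquad f<0\text{ on }\widehat K\cap(B\setminus B').
\]
Let $\chi$ be a smooth cutoff supported in the interior of $B$ and equal to $1$ on $B'$. The function $g$ is strict on the compact set $\{f\ge0\}\cap(B\setminus B')$. Hence $\chi h(f)+Mg\in\mathcal P$ for large $M$. This function vanishes on $K$ and is positive at $x\in\widehat K$, a contradiction.
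\end{proof}

For the regularity statement we use two known results.
\begin{itemize}
\item The boundary of a local perimeter minimizer is smooth outside a closed set of dimension at most $d-8$; see \cite{Maggi}.
\item Consider embedded stable minimal hypersurfaces in a ball, with bounded areas and singular sets of dimension at most $d-8$. A subsequence converges as varifolds, and the support of the limit is a smooth stable minimal hypersurface outside a closed set of dimension at most $d-8$ \cite{SS}.
\end{itemize}
In both statements the singular sets are empty for $d\le7$.

\begin{prop}\label{prop:reg}
Let $B$ be an open ball with $\overline B\cap K=\emptyset$. Then $\partial\widehat K\cap B$ is a smooth stable minimal hypersurface outside a relatively closed set of dimension at most $d-8$.
\end{prop}

\begin{proof}
\textbf{Step 1. An outer barrier.} Let $c>0$ be a regular value of $g$ and $\Omega=\{g<c\}$. Since $g\in\mathcal P$, the fields $Dg/\sqrt{|Dg|^2+\theta^2}$ have nonnegative divergence. They have length at most $1$, and tend to the outer normal on $\partial\Omega$ as $\theta\to0$. The divergence theorem gives $\Per(\Omega)\le\Per(G\cup\Omega)$ for every bounded set $G$ of finite perimeter. By submodularity of the perimeter,
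\begin{equation}\label{eq:outer}
\Per(G\cap\Omega)\le\Per(G).
\end{equation}

\textbf{Step 2. An inner barrier.} We claim that $\varrho=\dist(\cdot,\widehat K)$ is superharmonic in the open set $U=\{0<\varrho<\dist(\cdot,K)\}$. Let $\phi$ touch $\varrho$ from below at $y\in U$, and let $x\in\widehat K\setminus K$ be a nearest point. Then $m=D\phi(y)=(y-x)/|y-x|$, and $\phi(\cdot+y-x)$ has a local maximum relative to $\widehat K$ at $x$. Lemma \ref{lem:rossi} gives $\tr_mD^2\phi(y)\le0$. Also $\langle D^2\phi(y)m,m\rangle\le0$, because $\varrho(y+sm)\le\varrho(y)+s$ for small $|s|$. This proves the claim.

Put $A=B_\eta(\widehat K)$, where $\eta<\dist(B,K)$ and $\overline A\subset\Omega$. By the coarea formula we may choose $\eta$ so that $A$ has finite perimeter, and the mollifications of $D\varrho$ converge to its outer normal almost everywhere on its reduced boundary. Call a set $G$ of finite perimeter \emph{admissible} if
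\[
B_{\eta/2}(\widehat K)\subset G,\qquad G\setminus B=\Omega\setminus B.
\]
For admissible $G$, the set $A\setminus G$ is relatively compact in $U$. Near it, the mollified fields have nonpositive divergence and length at most $1$. The divergence theorem on $A\setminus G$ gives $\Per(A)\le\Per(A\cap G)$, and hence
\begin{equation}\label{eq:inner}
\Per(G\cup A)\le\Per(G).
\end{equation}

\textbf{Step 3. Approximation.} Let $G$ minimize the perimeter among admissible sets. By \eqref{eq:outer} and \eqref{eq:inner} we may take $A\subset G\subset\Omega$. Then $\partial G$ stays away from $B_{\eta/2}(\widehat K)$, so $\partial G\cap B$ is locally minimizing and stable. Comparison with $G\cup B$ bounds its area by that of $\partial B$.

Let $c\to0$ through regular values. Since $\widehat K\subset\operatorname{int}G\subset\overline\Omega$ and the sets $\overline\Omega$ decrease to $\widehat K$, the boundaries $\partial G$ converge to $\partial\widehat K$ in the Hausdorff distance. By the monotonicity formula, every varifold limit in $B$ has support $\partial\widehat K\cap B$. The compactness theorem of \cite{SS} completes the proof.
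\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Caffarelli} L. A. Caffarelli, A Harnack inequality approach to the regularity of free boundaries. I, \emph{Rev. Mat. Iberoamericana} 3 (1987), 139--162.
\bibitem{CGG} Y.-G. Chen, Y. Giga and S. Goto, Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations, \emph{J. Differential Geom.} 33 (1991), 749--786.
\bibitem{CCMS} O. Chodosh, K. Choi, C. Mantoulidis and F. Schulze, Mean curvature flow with generic initial data, arXiv:2003.14344.
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.
\bibitem{ES} L. C. Evans and J. Spruck, Motion of level sets by mean curvature. I, \emph{J. Differential Geom.} 33 (1991), 635--681.
\bibitem{Giga} Y. Giga, \emph{Surface Evolution Equations: A Level Set Approach}, Birkh\"auser, 2006.
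\bibitem{GTZ} Y. Giga, H. V. Tran and L. Zhang, On obstacle problem for mean curvature flow with driving force, \emph{Geom. Flows} 4 (2019), 9--29.
\bibitem{GMRR} I. Gonz\'alvez, A. Miranda, J. D. Rossi and J. Ruiz-Cases, Finding the convex hull of a set using the flow by minimal curvature with an obstacle. A game theoretical approach, arXiv:2409.06855.
\bibitem{HL} F. R. Harvey and H. B. Lawson, Jr., $p$-convexity, $p$-plurisubharmonicity and the Levi problem, \emph{Indiana Univ. Math. J.} 62 (2013), 149--169; arXiv:1111.3895.
\bibitem{HW} O. Hershkovits and B. White, Avoidance for set-theoretic solutions of mean-curvature-type flows, arXiv:1809.03026.
\bibitem{Huisken} G. Huisken, Asymptotic behavior for singularities of the mean curvature flow, \emph{J. Differential Geom.} 31 (1990), 285--299.
\bibitem{Ilmanen} T. Ilmanen, Elliptic regularization and partial regularity for motion by mean curvature, \emph{Mem. Amer. Math. Soc.} 108 (1994), no. 520.
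\bibitem{ISZ} T. Ilmanen, P. Sternberg and W. P. Ziemer, Equilibrium solutions to generalized motion by mean curvature, \emph{J. Geom. Anal.} 8 (1998), 845--858.
\bibitem{JKMT} J. Jang, D. Kwon, H. Mitake and H. V. Tran, Level-set forced mean curvature flow with the Neumann boundary condition, arXiv:2108.01244.
\bibitem{KS} R. V. Kohn and S. Serfaty, A deterministic-control-based approach to motion by curvature, \emph{Comm. Pure Appl. Math.} 59 (2006), 344--407.
\bibitem{LT} T. Laux and K. Takasao, Generic mean curvature flow with obstacles, arXiv:2507.06150.
\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.
\bibitem{Mercier} G. Mercier, Mean curvature flow with obstacles: a viscosity approach, arXiv:1409.7657.
\bibitem{MN} G. Mercier and M. Novaga, Mean curvature flow with obstacles: existence, uniqueness and regularity of solutions, \emph{Interfaces Free Bound.} 17 (2015), 399--426.
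\bibitem{Misu} K. Misu, A game-theoretic approach to the asymptotic behavior of solutions to an obstacle problem for the mean curvature flow equation, arXiv:2403.00358.
\bibitem{SS} R. Schoen and L. Simon, Regularity of stable minimal hypersurfaces, \emph{Comm. Pure Appl. Math.} 34 (1981), 741--797.
\bibitem{Simon} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, \emph{Ann. of Math.} 118 (1983), 525--571.
\bibitem{Spadaro} E. Spadaro, Mean-convex sets and minimal barriers, arXiv:1112.4288.
\bibitem{White} B. White, The size of the singular set in mean curvature flow of mean-convex sets, \emph{J. Amer. Math. Soc.} 13 (2000), 665--695.
\end{thebibliography}

\end{document}
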